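# The approximability of the longest pattern-avoiding subsequence is $n^{\Theta(1/\log\log n)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the *Longest $\mathcal C$-Pattern* problem, a permutation class $\mathcal C$ and an integer $r\ge1$ are fixed, and the input consists of $r$ permutations of length at most $n$. The goal is to find a longest member of $\mathcal C$ that occurs as a pattern in all of them. For $r=1$ this generalizes *Longest Increasing Subsequence*.

Albert et al. (2003) and Bouvel, Rossin and Vialette (CPM '07) solved the problem in polynomial time for several classes. The latter authors asked whether this is possible for every class defined by finitely many forbidden patterns.

We show that it is not, unless $\mathsf P=\mathsf{NP}$, and we determine how well the problem can be approximated. Every such class admits a polynomial-time $n^{O(1/\log\log n)}$-approximation. Conversely, for $r=1$ and almost every single forbidden pattern, the problem is $\mathsf{NP}$-hard to approximate within any constant. For these patterns our ratio is optimal under the Exponential Time Hypothesis, up to the constant in the exponent.

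## 1 Introduction

*Longest Increasing Subsequence* is a textbook application of dynamic programming. It can be phrased as follows: given a permutation, find a longest subsequence that avoids the pattern $21$. Here a sequence *contains* a permutation $\pi$ if some subsequence has the same relative order as $\pi$, and *avoids* $\pi$ otherwise.

It is natural to forbid other patterns. For a nonempty set $B$ of permutations, let $\mathrm{Av}(B)$ be the class of permutations avoiding every member of $B$. The class is *finitely based* if $B$ can be chosen finite. In *Longest $\mathcal C$-Pattern*, we receive permutations $\sigma_1,\dots,\sigma_r$ of length at most $n$ and seek a longest member of $\mathcal C$ contained in all of them. For $r=1$ and $\mathcal C=\mathrm{Av}(\pi)$, the number of discarded entries is the *distance to $\pi$-freeness* studied in property testing [16].

For $r=1$ and a monotone forbidden pattern, Greene's theorem [11] gives the optimum in polynomial time. Albert et al. [1] gave polynomial-time algorithms for many further classes. They also noted that the problem is $\mathsf{NP}$-hard in general, since for some classes even membership is $\mathsf{NP}$-hard to decide. This obstacle is absent for finitely based classes: pattern containment is $\mathsf{NP}$-complete [5], but a fixed pattern can be detected in linear time [12].

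Bouvel, Rossin and Vialette [6] solved the problem in time $O(n^{6r+1})$ for the separable permutations $\mathrm{Av}(2413,3142)$. They asked whether, for fixed $r$, it is polynomial-time solvable for every finitely based class, or $\mathsf{NP}$-hard for some such class. To our knowledge this question has remained open, even for $r=1$. The only general approximation guarantee we know of is $\sqrt{\mathrm{OPT}}$, which follows from the Erdős–Szekeres theorem by taking the best monotone solution.

**Our contribution.** We answer this question and prove matching bounds on the approximation ratio.

**Theorem 1.1.** *For every finite nonempty $B$ and every $r\ge1$, Longest $\mathrm{Av}(B)$-Pattern has a deterministic $n^{O(1/\log\log n)}$-approximation algorithm running in time $f(B,r)\cdot n^{O(r)}$, for some function $f$. The constant in the ratio depends on $B$ and $r$.*

**Theorem 1.2.** *As $k\to\infty$, all but an $o(1)$ fraction of the permutations $\pi$ of length $k$ have the following properties, already for $r=1$.*

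1. *Longest $\mathrm{Av}(\pi)$-Pattern is $\mathsf{NP}$-hard to approximate within any constant factor.*
2. *There is $c>0$ such that a polynomial-time $n^{c/\log\log n}$-approximation for it would refute the Exponential Time Hypothesis (ETH).*

Repeating the input extends Theorem 1.2 to every $r$. So under ETH, for almost every forbidden pattern and every fixed $r$, the best polynomial-time ratio is $n^{\Theta(1/\log\log n)}$. There are two limitations. The constants in the two exponents depend on $\pi$ and do not match. Also, the hard patterns are long, and we do not classify short ones such as $1324$.

**Our techniques.** The algorithm is a dynamic program over boxes. We show that a constant fraction of any solution can be kept while dividing it into parts that are about $M$ times smaller and do not interleave. This uses the Marcus–Tardos theorem on a coarse grid, as in [12, 16], followed by a colouring step like the one used by Bergé et al. [2] for graphs of bounded twin-width. We control the accumulated loss by an induction on the size raised to the power $1-\delta$, which is due to Cslovjecsek, Pilipczuk and Węgrzycki [7].

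Unlike in [2], our input is arbitrary and only the unknown solution is structured. The parts must therefore be guessed, which naively costs $n^{O(rM)}$ and forces $M$ to be constant. We instead guess them at low resolution. When that resolution is insufficient, many solution points lie in one thin slab, and we zoom in on it. Zooming is lossy but can happen only a few times. This lets us take $M\approx\sqrt{\log n}$.

For the lower bound, we represent each edge of a graph by a copy of $\pi$, so that destroying these copies amounts to finding a vertex cover. The difficulty is to exclude unintended copies. We do so when $\pi$ is random-like and the graph has a bounded-degree hierarchy of interval partitions. Such graphs have bounded twin-width. Bonnet, Dumas and Duron [3] ruled out the ratio $n^{c/(\log\log n)^2}$, for some $c>0$, for independent set at bounded twin-width under ETH. Our tight exponent needs a constant gap on instances of polynomial size, which we obtain by carrying out Dinur's gap amplification [8] within the hierarchy. A lexicographic product then amplifies the gap.

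**Organization.** Section 2 fixes notation. Section 3 proves the splitting theorem, and Section 4 derives Theorem 1.1 from it. Section 5 proves Theorem 1.2. The two statements marked ★ are proved in the appendices.

## 2 Basic toolbox

We write $[n]=\{1,\dots,n\}$, and logarithms are binary. A permutation $\sigma$ is identified with the point set $\{(i,\sigma(i))\}$. Conversely, a finite point set with distinct $x$-coordinates and distinct $y$-coordinates, taken from any linear orders, defines a permutation. The coordinates of a point $p$ are $x(p)$ and $y(p)$.

An *$x$-interval* of a point set is a subset that is consecutive in the $x$-order, and *$y$-intervals* are defined likewise. A *block* is a subset that is both. It is *proper* if it has at least two points and is not the whole set.

A *$t$-grid* is a set of $t^2$ points that can be partitioned into $t$ of its $x$-intervals, called *columns*, and into $t$ of its $y$-intervals, called *rows*, so that every column meets every row.

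**Theorem 2.1** (Marcus and Tardos [15]). *For every permutation $\pi$ there is a positive integer $c_\pi$ such that for all $m$:*

1. *an $m\times m$ zero-one matrix with more than $c_\pi m$ ones has $|\pi|$ ones, in distinct rows and columns, that form the pattern $\pi$;*
2. *at most $c_\pi^m$ permutations of length $m$ avoid $\pi$.*

We use ETH only through its consequence that 3-colourability of $\nu$-vertex graphs cannot be decided in time $2^{o(\nu)}$ [14].

## 3 Balanced splits

Fix $B$, a pattern $\pi\in B$, and the input $\sigma_1,\dots,\sigma_r$. Put
$$M=\big\lceil\sqrt{\log n}\,\big\rceil,\qquad K=2^M,\qquad \Gamma=16c_\pi r^2 .$$
We assume $M>2\Gamma$. Otherwise $n$ is bounded in terms of $B$ and $r$, and exhaustive search applies.

Let $\mathcal D=\sigma_1\times\dots\times\sigma_r\subseteq[n]^{2r}$. Each element of $\mathcal D$ has $r$ $x$-coordinates and $r$ $y$-coordinates. A set $Q\subseteq\mathcal D$ is *coherent* if its elements differ pairwise in every coordinate, all $x$-coordinates order $Q$ in the same way, and all $y$-coordinates order $Q$ in the same way. These two orders define the pattern of $Q$. A *solution* is a coherent set whose pattern lies in $\mathrm{Av}(B)$. We seek a largest solution. Note that subsets of solutions are solutions.

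A *box* is a product of $2r$ nonempty integer intervals in $[n]$, its *sides*. We cut each interval $I$, in some fixed way, into at most $K$ subintervals of length at most $\lceil |I|/K\rceil$, called *pieces*. A *sub-box* of a box $R$ is a box different from $R$ each of whose sides is a union of consecutive pieces of the corresponding side of $R$. Define
$$\operatorname{depth}(R)=\sum_{\text{sides }I\text{ of }R}\lceil\log_K|I|\rceil .$$

**Definition 3.1.** A *split* of $R$ is a family of at most $M$ sub-boxes of $R$ that have pairwise disjoint sides in every coordinate, are ordered in the same way by all $x$-coordinates, and are ordered in the same way by all $y$-coordinates.

A single sub-box forms a split. If we choose a coherent set in each box of a split, then their union is coherent.

**Theorem 3.2** (Splitting Theorem). *Let $Q\subseteq R$ be a solution of size $q\ge2$. Then at least one of the following holds.*

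- **(a)** *Some sub-box of $R$ of smaller depth contains at least $q/M$ elements of $Q$.*
- **(b)** *There is a split of $R$ whose boxes each contain fewer than $2q/M$ elements of $Q$ and together contain at least $q/\Gamma$.*

*Proof.* Every side of $R$ has length at least two, so replacing a side by one of its pieces decreases the depth. If some such replacement retains at least $q/M$ elements, then (a) holds. Assume that none does.

In each coordinate, scan the pieces in order and merge them into *groups*, closing a group as soon as it holds at least $q/M$ elements. Every group holds fewer than $2q/M$ elements, and at most $M$ groups per coordinate are nonempty. A *cell* is a product of groups, one for each coordinate.

The groups of the $r$ $x$-coordinates give $r$ interval partitions of the same linear order on $Q$. Their common refinement has at most $rM$ intervals. The same holds for the $y$-coordinates. Nonempty cells correspond to intersecting pairs of a refined $x$-interval and a refined $y$-interval. Since $Q$ avoids $\pi$, Theorem 2.1 shows that there are at most $c_\pi rM$ nonempty cells.

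Call a cell *heavy* if it holds at least $q/(2c_\pi rM)$ elements. The heavy cells together hold at least $q/2$ elements. Each group is a side of fewer than $4c_\pi r$ heavy cells, so each heavy cell shares a side with fewer than $8c_\pi r^2$ others. Greedily colour the heavy cells with $8c_\pi r^2$ colours so that cells sharing a side get different colours. Some colour class holds at least $q/\Gamma$ elements.

The cells of this class use distinct nonempty groups in every coordinate, so there are at most $M$ of them. Each holds fewer than $2q/M<q$ elements and hence differs from $R$. Each meets the coherent set $Q$, so they are ordered as Definition 3.1 requires. This gives (b). ∎

## 4 Algorithm

We optimize over the sets that can be assembled by splits.

**Definition 4.1.** A set $Q\subseteq\mathcal D\cap R$ is *decomposable in $R$* if $|Q|\le1$, or if there is a split $R_1,\dots,R_j$ of $R$ such that $Q=Q_1\cup\dots\cup Q_j$ with each $Q_i$ decomposable in $R_i$.

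Decomposable sets are coherent, but they need not avoid $B$. Let $k$ be the maximum length of a member of $B$. The *type* of a coherent set is the set of patterns of length at most $k$ that it contains. The type determines whether the set is a solution, and the number $\tau$ of types depends only on $k$.

For a fixed split, the type of $Q_1\cup\dots\cup Q_j$ is determined by the types of the $Q_i$. Indeed, the part of an occurrence that lies in $R_i$ can be replaced by any coherent set in $R_i$ with the same pattern.

**Description of the algorithm.** For each box $R$ and type $\theta$, we store a largest set of type $\theta$ that is decomposable in $R$, if one exists. Boxes are processed by increasing volume. The candidates for $R$ are:

- the subsets of $\mathcal D\cap R$ of size at most one;
- for every split of $R$, all unions of one stored set from each of its boxes.

We compute the type of each candidate using [12] and keep a largest candidate of each type. By the preceding observation and induction, the table is correct. We output the largest solution stored for $[n]^{2r}$.

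There are at most $n^{4r}$ boxes. Each has $K^{O(rM)}=n^{O(r)}$ splits, and each split gives at most $\tau^M=O_k(n)$ candidates. The running time is therefore as claimed.

**Approximation factor.** Let $\delta=\log\Gamma/\log(M/2)$. Then $\delta<1$ and $(M/2)^\delta=\Gamma$.

**Lemma 4.2.** *Every solution $Q\subseteq R$ has a subset that is decomposable in $R$ and has size at least $|Q|^{1-\delta}M^{-\operatorname{depth}(R)}$.*

*Proof.* We use induction on the volume of $R$. Let $q=|Q|$. The claim is clear for $q\le1$, so apply Theorem 3.2.

In case (a), induction in the sub-box gives a subset of size at least
$$(q/M)^{1-\delta}M^{1-\operatorname{depth}(R)}\ge q^{1-\delta}M^{-\operatorname{depth}(R)}.$$

In case (b), let the boxes of the split hold $q_1,\dots,q_j$ elements. As in [7, Proposition 4.1],
$$\sum_i q_i^{1-\delta}\ \ge\ \Big(\frac{M}{2q}\Big)^{\delta}\sum_i q_i\ \ge\ \Big(\frac M{2q}\Big)^{\delta}\frac q\Gamma\ =\ q^{1-\delta}.$$
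These boxes have depth at most $\operatorname{depth}(R)$. Apply induction in each of them and take the union. ∎

Since $\log_K n\le M$, the box $[n]^{2r}$ has depth at most $2rM$. Applying Lemma 4.2 to an optimum solution bounds the approximation ratio by
$$\mathrm{OPT}^{\delta}\cdot M^{2rM}\ \le\ n^{O(\log\Gamma/\log\log n)}\cdot2^{O(r\sqrt{\log n}\,\log\log n)}\ =\ n^{O(1/\log\log n)} .$$
This proves Theorem 1.1.

## 5 Lower bound

From now on $r=1$. We write $\operatorname{opt}(\sigma)$ for the maximum size of a $\pi$-avoiding subset of $\sigma$, and $\alpha(G)$ for the independence number of a graph $G$.

### 5.1 Nested graphs and generic patterns

Two parts of a vertex partition *touch* if they are equal or joined by an edge.

**Definition 5.1.** A graph with linearly ordered vertices is *$\Delta$-nested* if its vertex set has partitions $\mathcal P_0,\dots,\mathcal P_h$ into intervals such that:

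- $\mathcal P_0$ has one part and $\mathcal P_h$ consists of singletons;
- for $i<h$, every part of $\mathcal P_i$ is a union of at most $\Delta$ parts of $\mathcal P_{i+1}$;
- every part touches at most $\Delta$ parts of its own partition.

In particular, all degrees are at most $\Delta-1$.

**Theorem 5.2** (★). *There are absolute constants $\Delta\in\mathbb N$ and $\gamma>0$, and a polynomial-time algorithm that maps a graph $H$ to a $\Delta$-nested graph $G$ and an integer $\alpha_0$, with $2\le|V(G)|\le\Delta\alpha_0$, such that:*

- *if $H$ is 3-colourable, then $\alpha(G)=\alpha_0$;*
- *otherwise, $\alpha(G)\le(1-\gamma)\alpha_0$.*

Fix these constants and let $t=2\Delta^2+1$.

**Definition 5.3.** A permutation $\pi\subseteq[k]^2$ of length $k\ge2^{24}$ is *generic* if the following hold.

- **(G1)** Every subset that is both a union of at most four $x$-intervals and a union of at most four $y$-intervals has at most $20$ or at least $k-20$ points.
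- **(G2)** At most $k^{1/4}$ points lie in proper blocks.
- **(G3)** Every subset of at least $k/40$ points contains a $t$-grid.
- **(G4)** There are points $a\in\pi\cap[k/8,3k/8]^2$ and $b\in\pi\cap[5k/8,7k/8]^2$, neither of which has another point of $\pi$ within $\ell_\infty$-distance $k^{1/3}$.

**Lemma 5.4** (★). *A uniformly random permutation of length $k$ is generic with probability $1-o(1)$.*

It remains to prove both assertions of Theorem 1.2 for a fixed generic $\pi$.

### 5.2 Encoding a graph

Let $G$ be $\Delta$-nested, with edges $e_1,\dots,e_m$, and write $\bar j=m+1-j$. We construct a point set $\sigma$ whose coordinates are triples, compared lexicographically.

Every vertex $w$ gets a *key point*, both of whose coordinates are $(w,0,0)$. Every edge $e_j=uv$ with $u<v$ gets a *private point* $p^j$ for each $p\in\pi\setminus\{a,b\}$, where
$$x(p^j)=\begin{cases}\big(u,\ j\cdot\operatorname{sgn}(x(p)-x(a)),\ x(p)\big)&\text{if }x(p)\le k/2,\\ \big(v,\ j\cdot\operatorname{sgn}(x(p)-x(b)),\ x(p)\big)&\text{otherwise,}\end{cases}$$
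$$y(p^j)=\begin{cases}\big(u,\ \bar j\cdot\operatorname{sgn}(y(p)-y(a)),\ y(p)\big)&\text{if }y(p)\le k/2,\\ \big(v,\ \bar j\cdot\operatorname{sgn}(y(p)-y(b)),\ y(p)\big)&\text{otherwise.}\end{cases}$$
Thus the edges at a vertex surround its key point in one order horizontally and in the opposite order vertically. We call the first entries of the two coordinates of a point its *$x$-vertex* and its *$y$-vertex*. They are equal or adjacent in $G$.

The following facts are immediate from the construction.

- No two points share an $x$-coordinate or a $y$-coordinate.
- The private points of $e_j=uv$ form a copy of $\pi$ together with the keys of $u$ and $v$, which play the roles of $a$ and $b$.
- The private points of $e_j$ form a union of at most four $x$-intervals of $\sigma$, and also of at most four $y$-intervals.

**Lemma 5.5.** *If $Z\subseteq\sigma$ has at most one private point of each edge, then $Z$ contains no $t$-grid.*

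*Proof.* This is the standard argument that bounded width excludes grids; see [12]. Suppose $Z$ contains a $t$-grid. Say that a set of vertices *captures* a column if it contains the $x$-vertices of all points of that column. Define capturing a row in the same way, using $y$-vertices.

The only part of $\mathcal P_0$ captures every column. No singleton captures anything, because a vertex is the $x$-vertex of at most $\Delta<t$ points of $Z$, and likewise for $y$. Let $i$ be the largest index for which some $P\in\mathcal P_i$ captures a row or column, say a column.

The part $P$ consists of at most $\Delta$ parts of $\mathcal P_{i+1}$, each touching at most $\Delta$ parts. Hence the $y$-vertices of the $t$ points of the column lie in at most $\Delta^2$ parts of $\mathcal P_{i+1}$. Three of these points have their $y$-vertices in the same part $P'$. They lie in three different rows, and $P'$ is an interval, so $P'$ captures the middle one of these rows. This contradicts the choice of $i$. ∎

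To take products later, we need a little more than avoidance. A *weak copy* of $\pi$ in a point set $S$ is a nonconstant map $\varphi\colon\pi\to S$ that is nondecreasing with respect to the $x$-orders and with respect to the $y$-orders. Every occurrence of $\pi$ is a weak copy.

**Lemma 5.6.** *Let $I$ be an independent set of $G$, and let $S$ consist of all private points and the keys of $I$. Then $S$ has no weak copy of $\pi$.*

*Proof.* Suppose $\varphi$ is a weak copy. Every fibre of $\varphi$ with at least two points is a proper block. Hence $\varphi$ is injective, and strictly preserves both orders, on the set $\pi'$ of points lying in no proper block. By (G2), $|\pi'|\ge k-k^{1/4}$.

Let $A_j$ be the preimage of the private points of $e_j$. Preimages of intervals are intervals, so (G1) gives $|A_j|\le20$ or $|A_j|\ge k-20$.

Suppose first that $|A_j|\le20$ for all $j$. From $\pi'$, keep all points mapped to keys and one point of each nonempty $A_j\cap\pi'$. At least $|\pi'|/20\ge k/40$ points remain, so they contain a $t$-grid by (G3). Its image contradicts Lemma 5.5.

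Hence $|A_j|\ge k-20$ for some edge $e_j=uv$, where $u<v$. The set $A=A_j\cap\pi'$ omits at most $s=\lfloor k^{1/4}\rfloor+20$ points of $\pi$. Put $\kappa=3s+1$. Since $k\ge2^{24}$, we have $\kappa\le k^{1/3}<k/16$.

For $p\in A$, write $\varphi(p)=\psi(p)^j$. The map $\psi\colon A\to\pi$ is an injection preserving both orders. At least $x(p)-1-s$ points of $A$ lie to the left of $p$, so $x(\psi(p))\ge x(p)-s$. Counting on the other three sides as well, we obtain
$$|x(\psi(p))-x(p)|\le s,\qquad |y(\psi(p))-y(p)|\le s. \tag{1}$$

Among any $s+1$ points of $\pi$, one belongs to $A$. So there are $p^-,p^+\in A$ such that $x(a)-x(p^-)$ and $x(p^+)-x(a)$ both lie in $[s+1,2s+1]$. By (1), the point $\psi(p^-)$ is strictly to the left of $a$ and $\psi(p^+)$ is strictly to its right, each at horizontal distance at most $\kappa$. Monotonicity of $\varphi$ now gives
$$(u,-j,x(a)-\kappa)\ \le\ x(\varphi(a))\ \le\ (u,j,x(a)+\kappa). \tag{2}$$
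The same argument in the vertical direction gives
$$(u,-\bar j,y(a)-\kappa)\ \le\ y(\varphi(a))\ \le\ (u,\bar j,y(a)+\kappa). \tag{3}$$

Suppose $\varphi(a)$ is a private point $p^i$. Then (2) gives $i\le j$ and (3) gives $\bar i\le\bar j$, so $i=j$. But then (2) and (3) place the point $p\ne a$ within distance $\kappa$ of $a$, contrary to (G4). Thus $\varphi(a)$ is a key, and by (2) it is the key of $u$.

In the same way, $\varphi(b)$ is the key of $v$. So $u,v\in I$, contradicting independence. ∎

**Corollary 5.7.** $\operatorname{opt}(\sigma)=(k-2)m+\alpha(G)$.

*Proof.* Lemma 5.6 gives the lower bound. Conversely, a $\pi$-avoiding subset omits a point from the copy of $\pi$ belonging to each edge. Replace every omitted key by its vertex, and every omitted private point by an endpoint of its edge. The result is a vertex cover, so at least $|V(G)|-\alpha(G)$ points are omitted. ∎

In particular, computing the distance to $\pi$-freeness is $\mathsf{NP}$-hard.

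### 5.3 Amplifying the gap

For point sets $S$ and $T$, let $S[T]$ be obtained by replacing each point of $S$ with a block that is a copy of $T$. Write $S^{(1)}=S$ and $S^{(\ell+1)}=S[S^{(\ell)}]$.

**Lemma 5.8.** *We have $\operatorname{opt}(S[T])\le\operatorname{opt}(S)\operatorname{opt}(T)$. Moreover, if $S$ has no weak copy of $\pi$ and $T$ avoids $\pi$, then $S[T]$ avoids $\pi$.*

*Proof.* A $\pi$-avoiding subset of $S[T]$ meets at most $\operatorname{opt}(S)$ of the copies of $T$, and has at most $\operatorname{opt}(T)$ points in each. For the second claim, project an occurrence of $\pi$ in $S[T]$ to $S$. If the projection is constant, then $T$ contains $\pi$. Otherwise the projection is a weak copy. ∎

*Proof of Theorem 1.2.* Given a graph $H$ on $\nu$ vertices, construct $G$ and $\alpha_0$ by Theorem 5.2, and then construct $\sigma$. For large $\nu$ we have $2\le|\sigma|\le\nu^{C}$, where $C$ is a constant. Put
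$$Y=(k-2)m+\alpha_0\le k\Delta^2\alpha_0,\qquad \gamma'=\frac{\gamma}{k\Delta^2}.$$

If $H$ is 3-colourable, then Lemma 5.6 gives a set $S\subseteq\sigma$ of size $Y$ with no weak copy of $\pi$. By Lemma 5.8, $S^{(\ell)}$ avoids $\pi$, so $\operatorname{opt}(\sigma^{(\ell)})\ge Y^\ell$. Otherwise, Corollary 5.7 and Lemma 5.8 give $\operatorname{opt}(\sigma^{(\ell)})\le(1-\gamma')^\ell Y^\ell$. Hence any approximation within a factor smaller than $e^{\gamma'\ell}$ on $\sigma^{(\ell)}$ decides whether $H$ is 3-colourable.

Taking $\ell$ to be a large constant proves the first assertion. For the second, take $\ell=\lceil\sqrt\nu\,\rceil$. The length of $\sigma^{(\ell)}$ is $n=|\sigma|^\ell=2^{O(\sqrt\nu\log\nu)}$. Since $\log n\ge\ell$,
$$\frac{\log n}{\log\log n}\le\frac{C\ell\log\nu}{\log\ell}\le2C\ell .$$
For $c=\gamma'/(2C)$ we get $n^{c/\log\log n}\le2^{\gamma'\ell}<e^{\gamma'\ell}$. A polynomial-time algorithm with this ratio would decide 3-colourability in time $2^{o(\nu)}$, contradicting ETH. ∎

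## References

1. M. H. Albert, R. E. L. Aldred, M. D. Atkinson, H. P. van Ditmarsch, B. D. Handley, C. C. Handley, J. Opatrny. Longest subsequences in permutations. *Australas. J. Combin.* 28:225–238, 2003.
2. P. Bergé, É. Bonnet, H. Déprés, R. Watrigant. Approximating highly inapproximable problems on graphs of bounded twin-width. *STACS*, 2023.
3. É. Bonnet, M. Dumas, J. Duron. Independent set hardness in graphs of bounded twin-width and low-radius merge-width. arXiv:2607.00244, 2026.
4. É. Bonnet, C. Geniet, E. J. Kim, S. Thomassé, R. Watrigant. Twin-width II: small classes. *SODA*, 2021.
5. P. Bose, J. F. Buss, A. Lubiw. Pattern matching for permutations. *Inform. Process. Lett.* 65, 1998.
6. M. Bouvel, D. Rossin, S. Vialette. Longest common separable pattern among permutations. *CPM*, 2007. The question appears in Section 1.2 of arXiv:math/0702109.
7. J. Cslovjecsek, M. Pilipczuk, K. Węgrzycki. A polynomial-time $\mathrm{OPT}^\varepsilon$-approximation algorithm for maximum independent set of connected subgraphs in a planar graph. arXiv:2310.20325, 2023.
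8. I. Dinur. The PCP theorem by gap amplification. *J. ACM* 54(3), 2007.
9. I. Dinur, O. Reingold. Assignment testers: towards a combinatorial proof of the PCP theorem. *SIAM J. Comput.* 36(4), 2006.
10. U. Feige, S. Goldwasser, L. Lovász, S. Safra, M. Szegedy. Interactive proofs and the hardness of approximating cliques. *J. ACM* 43(2), 1996.
11. C. Greene. An extension of Schensted's theorem. *Adv. Math.* 14, 1974.
12. S. Guillemot, D. Marx. Finding small patterns in permutations in linear time. *SODA*, 2014.
13. S. Hoory, N. Linial, A. Wigderson. Expander graphs and their applications. *Bull. Amer. Math. Soc.* 43(4), 2006.
14. R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? *J. Comput. System Sci.* 63(4), 2001.
15. A. Marcus, G. Tardos. Excluded permutation matrices and the Stanley–Wilf conjecture. *J. Combin. Theory Ser. A* 107(1), 2004.
16. I. Newman, N. Varma. Strongly sublinear algorithms for testing pattern freeness. *TheoretiCS*, 2024.
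17. C. H. Papadimitriou, M. Yannakakis. Optimization, approximation, and complexity classes. *J. Comput. System Sci.* 43(3), 1991.

## A Almost all patterns are generic

*Proof of Lemma 5.4.* We show that each condition fails with probability $o(1)$. A given set of $j$ positions is mapped onto a given set of $j$ values with probability $1/\binom kj$.

**(G1).** At most $(k+1)^8$ subsets of $[k]$ are unions of at most four intervals. The failure probability is therefore at most $(k+1)^{16}/\binom k{21}=o(1)$.

**(G2).** The expected number of points in proper blocks is at most
$$\sum_{j=2}^{k-1}\frac{j(k-j+1)^2}{\binom kj}.$$
Each of the terms with $j\le4$ or $j\ge k-4$ is $O(1)$. The others sum to at most $k^4/\binom k5=o(1)$. Markov's inequality gives failure probability $O(k^{-1/4})$.

**(G3).** A set with no $t$-grid avoids any fixed $t$-grid pattern. By Theorem 2.1, there is a constant $c$ such that at most $c^j$ permutations of length $j$ have no $t$-grid. With $j=\lceil k/40\rceil$, the failure probability is at most $\binom kj c^j/j!=o(1)$.

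**(G4).** The point at a given position has another point within distance $k^{1/3}$ with probability at most $4k^{2/3}/(k-1)$. By Markov's inequality, with probability $1-o(1)$ at most $k/100$ points have such a neighbour. The number of points in either of the two squares is hypergeometric, with mean $k/16+O(1)$ and variance $O(k)$. By Chebyshev's inequality, both numbers exceed $k/20$ with probability $1-o(1)$. Each square then contains a suitable point. ∎

## B Gap amplification on nested graphs

Here we prove Theorem 5.2; notation is local to this appendix. We follow the steps of Dinur's proof of the PCP theorem [8], arranged so that the constraint graph always remains an iterated lift. That iterated lifts yield expanders of bounded twin-width was observed in [4].

**Systems.** A *system* $F$ of degree $d$ over an alphabet $\Sigma$ consists of a variable set $V$, permutations $g_1,\dots,g_d$ of $V$, and relations $c_{i,v}\subseteq\Sigma^2$ for $i\in[d]$ and $v\in V$. An assignment $f\colon V\to\Sigma$ satisfies the constraint $(i,v)$ if $(f(v),f(g_i(v)))\in c_{i,v}$. Let $\operatorname{unsat}(F)$ be the minimum fraction of violated constraints. The *graph* of $F$ is the $2d$-regular multigraph whose adjacency matrix is the sum of the permutation matrices of all $g_i$ and $g_i^{-1}$.

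A permutation $g$ of $[D]^h$ is *triangular* if, for every $j$, the first $j$ entries of $g(v)$ depend only on the first $j$ entries of $v$. Triangular permutations form a group. A system on $[D]^h$ is triangular if all its permutations are.

When $D=q^2$, we identify $[D]^h$ with $(\mathbb Z/q^h\mathbb Z)^2$ by listing pairs of base-$q$ digits, least significant first. Invertible affine maps preserve congruence modulo each $q^j$, so they are triangular.

**Known tools.** We use four published results.

**(T1) Explicit expanders** (Margulis, Gabber and Galil; see [13, Theorem 8.2]). For every $N$, the maps sending $(x,y)$ to
$$(x+2y,\,y),\quad(x+2y+1,\,y),\quad(x,\,y+2x),\quad(x,\,y+2x+1),$$
together with their inverses, define an 8-regular graph on $(\mathbb Z/N\mathbb Z)^2$. Its nontrivial eigenvalues have absolute value at most $5\sqrt2<8$.

**(T2) Expanders of every size** (see [8]). There is a constant $d\ge3$ such that every finite set $X$ has permutations $s_1,\dots,s_{d-1}$ with the following property. For each $X'\subseteq X$ with $|X'|\le|X|/2$, at least $|X'|$ pairs $(i,x)$ satisfy $x\in X'$ and $s_i(x)\notin X'$. To obtain this form, repeat the edges of a regular edge expander a constant number of times and decompose its adjacency matrix into permutation matrices.

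**(T3) Powering** ([8, Lemma 1.6]). For all $d'$, $\Sigma$ and $0<\lambda<2d'$ there is $\beta>0$ with the following property. Let $F$ be a system of degree $d'$ over $\Sigma$ that includes the identity permutation, and whose graph has nontrivial eigenvalues of absolute value at most $\lambda$. For every fixed even $L$, one can compute in polynomial time a system $F^L$ on the same variables such that:

- its permutations are the $(2d')^L$ products of $L$ factors $g_i^{\pm1}$;
- its alphabet depends only on $d'$, $\Sigma$ and $L$;
- it is satisfiable if $F$ is;
- $\operatorname{unsat}(F^L)\ge\beta\sqrt L\,\min(\operatorname{unsat}(F),1/L)$.

Dinur states this for undirected constraint graphs. Counting loops and orientations as we do changes the fractions by factors of at most two, which are absorbed in $\beta$.

**(T4) Assignment testers** ([8, 9]). There are $\rho>0$ and a finite alphabet $\Sigma\supseteq\{0,1\}$ with the following property. For every nonempty $Z\subseteq\{0,1\}^m$ there is a nonempty list $T$ of binary constraints over $\Sigma$, on $m$ input variables and some auxiliary variables, such that:

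- every $z\in Z$ extends to a satisfying assignment;
- every extension of any $z\in\{0,1\}^m$ violates at least a $\rho\operatorname{dist}(z,Z)$ fraction of $T$.

Here $\operatorname{dist}$ is relative Hamming distance. We read non-Boolean values of input variables as $0$. By adding symbols that are always read as $0$, we may assume $|\Sigma|\ge9$.

Fix $d$ from (T2), and fix $\Sigma$ and $\rho$ from (T4).

**Lemma B.1.** *There are constants $D=q^2\ge4$ and $\gamma>0$ with the following property. Given a triangular system $F$ of degree $d$ over $\Sigma$ on $V=[D]^h$, one can compute in polynomial time a triangular system $F'$ of degree $d$ over $\Sigma$ on $[D]^{h+1}$ such that $F'$ is satisfiable if $F$ is, and*
$$\operatorname{unsat}(F')\ge\min(2\operatorname{unsat}(F),\gamma).$$

*Proof.* We choose $D$ in Step 3. None of the constants chosen before then depends on $D$.

*Step 1: powering.* Add the identity and the four maps of (T1), all with trivial constraints. This multiplies $\operatorname{unsat}$ by $d/(d+5)\ge1/6$. The graph becomes $(2d+10)$-regular, and its nontrivial eigenvalues have absolute value at most $2d+2+5\sqrt2$. Take the corresponding $\beta$ from (T3), and fix an even $L$ with
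$$\rho\beta\sqrt L\ge 12\cdot96d.$$
Powering gives a triangular system $F_1$ with
$$\operatorname{unsat}(F_1)\ge\beta\sqrt L\,\min(\operatorname{unsat}(F)/6,\,1/L).$$
Denote its alphabet by $\Lambda$, its permutations by $(g_w)_{w\in W}$, and its relations by $c_{w,v}$. The sets $\Lambda$ and $W$ do not depend on $F$.

*Step 2: composition.* We use the same tester for all constraints, so that its wiring does not depend on the variable $v$. Take a Hadamard code
$$\operatorname{Enc}\colon\Lambda\sqcup2^{\Lambda\times\Lambda}\to\{0,1\}^\ell$$
of relative distance at least $1/2$. Let $T$ be the tester for
$$Z=\{(\operatorname{Enc}(a),\operatorname{Enc}(b),\operatorname{Enc}(c)):c\subseteq\Lambda^2,\ (a,b)\in c\}.$$
Let $A$ be the set of variables of $T$ other than its first $2\ell$ inputs, and put $U=[\ell]\sqcup(W\times A)$.

We build a constraint list $F_2$ on the variables $U\times V$. For each $(w,v)\in W\times V$, it contains a copy of $T$ in which:

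- the first $\ell$ inputs are the variables $(i,v)$, for $i\in[\ell]$;
- the next $\ell$ inputs are the variables $(i,g_w(v))$, for $i\in[\ell]$;
- each $z\in A$ is the variable $((w,z),v)$.

In this copy, the constraints ignore the values of the last $\ell$ inputs and use the bits of $\operatorname{Enc}(c_{w,v})$ in their place. If $F_1$ is satisfiable, then so is $F_2$.

Conversely, take any assignment for $F_2$. Let $f(v)\in\Lambda$ be a symbol whose codeword is nearest to the string on $[\ell]\times\{v\}$. Suppose $f$ violates the constraint $(w,v)$. Then every member of $Z$ encodes a triple different from $(f(v),f(g_w(v)),c_{w,v})$. It therefore differs from the input of this copy of $T$ in at least $\ell/4$ of the $3\ell$ positions. It follows that
$$\operatorname{unsat}(F_2)\ge\frac\rho{12}\operatorname{unsat}(F_1).$$

The constraints of $F_2$ are indexed by $E\times V$, where $E=W\times T$. Let $\Omega=E\times\{1,2\}$. For each $\eta=(e,i)\in\Omega$ there are $u_\eta\in U$ and a triangular permutation $p_\eta$ such that, for all $v$, the $i$-th variable of the constraint $(e,v)$ is $(u_\eta,p_\eta(v))$. Indeed, $p_\eta$ is the identity or some $g_w$.

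*Step 3: degree reduction.* We use expander replacement [17]. The new variables are $\Omega\times V$, and we regard $(\eta,v)$ as a copy of $(u_\eta,v)$.

Move each constraint $(e,v)$ to the two variables $(\eta,p_\eta(v))$ with $\eta\in\{e\}\times\{1,2\}$. Each new variable lies in exactly one moved constraint. These constraints are carried, once in each direction, by the involution
$$(\eta,v)\mapsto(\eta^*,\,p_{\eta^*}p_\eta^{-1}(v)),\tag{4}$$
where $(e,i)^*=(e,3-i)$.

Next, apply (T2) to each set $\{\eta:u_\eta=u\}$. Together, the results form permutations $s_1,\dots,s_{d-1}$ of $\Omega$. Put equality constraints on the permutations
$$(\eta,v)\mapsto(s_i(\eta),v).\tag{5}$$

Finally, choose a square $D$ with $2|E|\le D\le8|E|$. Pad $\Omega$ to $D$ elements. The added variables are fixed by all permutations and have trivial constraints. This defines a system $F'$ of degree $d$ on $[D]\times[D]^h$.

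In (4) and (5), the new first entry depends only on $\eta$, and the remaining entries undergo a triangular permutation determined by $\eta$. Hence $F'$ is triangular. It is satisfiable if $F_2$ is.

Given an assignment for $F'$, give each variable of $F_2$ a most frequent value among its copies. Suppose that $j$ copies in total disagree with these values. Each losing value occupies at most half of the copies of its variable, so by (T2) at least $j$ equality constraints are violated. Correcting the $j$ copies affects at most $j$ moved constraints. Thus the given assignment violates at least as many constraints of $F'$ as the derived assignment does of $F_2$.

Since $F'$ has at most $8d$ times as many constraints as $F_2$,
$$\operatorname{unsat}(F')\ge\frac{\rho\beta\sqrt L}{96d}\min\Big(\frac{\operatorname{unsat}(F)}6,\frac1L\Big)\ge\min\Big(2\operatorname{unsat}(F),\frac1L\Big).$$
We take $\gamma=1/L$. ∎

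*Proof of Theorem 5.2.* Pad $H$ with isolated vertices so that its vertex set is $\mathbb Z/q^{h_0}\mathbb Z$, with $h_0\ge1$ minimal. Define a system on $(\mathbb Z/q^{h_0}\mathbb Z)^2$ whose permitted values are the nine ordered pairs of colours:

- along $(i,j)\mapsto(i,j+1)$, the first colours must agree;
- along $(i,j)\mapsto(i+1,j)$, the second colours must agree;
- along the identity, the two colours at $(i,j)$ must agree if $i=j$ and differ if $ij\in E(H)$.

Pad the degree to $d$ with identities carrying trivial constraints. This system is triangular, and it is satisfiable exactly when $H$ is 3-colourable. If it is unsatisfiable, then its $\operatorname{unsat}$ is at least $1/(dD^{h_0})$.

Apply Lemma B.1 $\lceil\log(dD^{h_0})\rceil$ times. We obtain a triangular system $F$ of polynomial size on some $V=[D]^h$. It is satisfiable if $H$ is 3-colourable, and otherwise $\operatorname{unsat}(F)\ge\gamma$.

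Let $G$ be the conflict graph of $F$, as in [10]. Its vertices are the tuples $(v,i,a,b)$ with $(a,b)\in c_{i,v}$, where we require $a=b$ if $g_i(v)=v$. Such a tuple assigns $a$ to $v$ and $b$ to $g_i(v)$. Two tuples are adjacent if they assign different values to a common variable. With $\alpha_0=d|V|$, we have
$$\alpha(G)=(1-\operatorname{unsat}(F))\,\alpha_0,\qquad 2\le|V(G)|\le|\Sigma|^2\alpha_0,$$
where the lower bound on $|V(G)|$ holds because $F$ has an equality constraint.

Order the tuples lexicographically. For $0\le j\le h$, let $\mathcal P_j$ group them by the first $j$ entries of $v$, and let $\mathcal P_{h+1}$ consist of singletons. These are interval partitions, and each part divides into at most $\max(D,d|\Sigma|^2)$ parts at the next level.

If tuples beginning with $v$ and $v'$ are equal or adjacent, then $v'=(g')^{-1}g(v)$ for some $g,g'\in\{\mathrm{id},g_1,\dots,g_d\}$. All these maps are triangular. So for $j\le h$, each part of $\mathcal P_j$ touches at most $(d+1)^2$ parts. Each singleton touches at most $(d+1)^2d|\Sigma|^2$ singletons. Therefore $G$ is $\Delta$-nested for $\Delta=\max\big(D,(d+1)^2d|\Sigma|^2\big)$. ∎
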